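# Shadowing perturbed diffusions: sharp sensitivity bounds from a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perturb the drift and the diffusion coefficient of an ergodic SDE by arbitrary adapted terms of size ε. We show that the perturbed process stays within distance O(ε), almost surely and for all time, of a process whose marginals have Rényi divergence O(ε²) from the invariant law. For small ε the only ergodic hypothesis is exponential mixing in L². The constants are explicit and dimension-free, and underdamped Langevin dynamics is covered. For elliptic equations, reducing the distance to r at a fixed time costs O(ε² log(ε/r)), and this is sharp.

## 1. Introduction

Let

$$dX_t=F(X_t)\,dt+\sigma(X_t)\,dW_t \tag{1}$$

be an SDE in $\mathbb R^d$ with invariant law $\mu$. Let $Y$ have drift $G$ and diffusion coefficient $\eta$ within $\varepsilon$ of $F$ and $\sigma$. We want to compare the law of $Y_t$ with $\mu$, uniformly in time, although the path laws of $X$ and $Y$ are typically mutually singular.

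**Known results.** Birrell [1, Theorems 3.5 and 3.7] proved $O(\varepsilon)$ bounds for time averages of locally Lipschitz observables with sub-Gaussian or sub-exponential tails, and for the $W_1$ distance between invariant laws. He assumes a log-Sobolev inequality, bounded noise coefficients, uniformly elliptic $\sigma$, Lipschitz coefficients in both equations, and confining $G$. He leaves open the underdamped case, unbounded $\eta-\sigma$, and the removal of a factor $\sqrt{T-t}$ from his parabolic PDE estimate [1, Remark 3.12].

Fathi and Mikulincer [2, Theorem 2.2] give a linear $W_2$ bound between invariant laws, which they describe as folklore. It assumes $W_2(\nu P_t,\mu)\le Ce^{-ct}W_2(\nu,\mu)$ for all $\nu$. This hypothesis can be obtained from hypercontractivity, also for kinetic equations [3]. It fails whenever $F$ and $\sigma$ are bounded, even if there is a spectral gap.

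PDE methods give Kantorovich, Prokhorov and total variation bounds for stationary laws [4, 5], and stability estimates against Hölder test functions [6]. They involve derivatives of the perturbed diffusion matrix, or Lyapunov conditions and Hessian estimates. Ren and Wang [7] give finite-time entropy bounds under regularity assumptions on both equations.

**What is new.** Theorem 1 strengthens the main results of [1] in four ways.

- Time averages and $W_1$ are replaced by an almost sure approximation with a divergence bound at every time.
- For small $\varepsilon$, the log-Sobolev inequality is replaced by an $L^2$ spectral gap. No Lyapunov function, Wasserstein contraction or reversibility is assumed. Under a log-Sobolev inequality, $\varepsilon$ is arbitrary.
- The perturbation needs no regularity, Markov property or confinement.
- The noise may be degenerate, as in underdamped Langevin dynamics.

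Theorem 3 answers the PDE question of [1], and Theorem 4 gives matching lower bounds. We do not optimize numerical constants, and we do not claim total variation bounds.

**Sources of the method.** The auxiliary process with the baseline's noise comes from [1]. We replace its linear feedback by a singular one of the kind used in funnel control [8]. Lemma 7 follows the Girsanov–Hölder proof of Harnack inequalities [9]. Shifted Rényi divergences were introduced in [10], and Rényi decay under a Poincaré inequality appears in [11]. Lemma 8 is the step that lets us avoid hypercontractivity.

## 2. Results

### Setting

Write $|\cdot|$ for the Euclidean and Frobenius norms, $\|\cdot\|_p$ for the $L^p(\mu)$ norm, and $\mu\phi=\int\phi\,d\mu$. Throughout, $F$ is locally Lipschitz, $\sigma$ is $L$-Lipschitz, and the following holds.

**(A)** There are an orthogonal projection $\Pi$ and constants $a,\lambda>0$, $\kappa\ge0$ such that $\Pi\sigma=\sigma$, $\sigma\sigma^\top\ge\lambda^2\Pi$, and

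$$2\langle x-y,F(x)-F(y)\rangle+2|\sigma(x)-\sigma(y)|^2\le\kappa|\Pi(x-y)|^2-a|x-y|^2 .$$

When $\Pi=I$, this says only that $\sigma$ is uniformly elliptic and $F$ is one-sided Lipschitz. Under (A), equation (1) is well posed. Let $P_t$ be its semigroup and $\mu$ an invariant probability measure. We use one of two ergodic hypotheses, for some $\tau>0$.

**(G)** Spectral gap: $\|P_\tau\phi-\mu\phi\|_2\le\frac12\|\phi-\mu\phi\|_2$ for all $\phi\in L^2(\mu)$.

**(H)** Hypercontractivity: $\|P_\tau\phi\|_4\le\|\phi\|_2$ for all $\phi\in L^2(\mu)$.

Expanding (H) around constants shows that it implies (G) with $2\tau$ in place of $\tau$.

An *$\varepsilon$-perturbation*, for $\varepsilon>0$, is a continuous adapted process $Y$, on a filtered space carrying a Brownian motion $W$, such that

$$dY_t=(F(Y_t)+u_t)\,dt+(\sigma(Y_t)+v_t)\,dW_t, \tag{2}$$

where $u,v$ are progressively measurable, $|u_t|,|v_t|\le\varepsilon$ and $\Pi v_t=v_t$. Set

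$$k=2+\frac2a,\qquad R=2\varepsilon\sqrt{\frac ka},\qquad \beta=\frac{\kappa R^2+2(LR+\varepsilon)^2+2k\varepsilon^2}{\lambda^2},\qquad B=\beta(1+a\tau).$$

Thus $R$ is a constant times $\varepsilon$, and $\beta$ and $B$ are constants times $\varepsilon^2$.

Let $D_1$ be relative entropy, and let $D_q(\nu\|\mu)=\frac q{q-1}\log\|d\nu/d\mu\|_q$ for $q>1$. These divergences are nondecreasing in $q$ and weakly lower semicontinuous. The shifted divergence is

$$D_q^r(\nu\|\mu)=\inf\{D_q(\nu'\|\mu):W_\infty(\nu,\nu')\le r\}.$$

Inside a divergence or distance, a random variable stands for its law.

### Statements

**Theorem 1.** Let $Y$ be an $\varepsilon$-perturbation. Assume one of the following:

- (a) (G) holds, $q\ge2$, and $128q^2B\le1$;
- (b) (H) holds, $q=1$, and $\varepsilon$ is arbitrary.

Then:

1. If $Y_0\sim\mu$, there is a continuous adapted process $S$ with
$$\mathbb P\big(|Y_t-S_t|<R\text{ for all }t\ge0\big)=1,\qquad \sup_{t\ge0}D_q(S_t\|\mu)\le320\,qB .$$

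2. If $Y_0\sim\mu$ and $\Pi=I$, then for $0<r\le R$,
$$\sup_{t\ge0}D^r_q(Y_t\|\mu)\le320\,q\big(B+\beta\log(R/r)\big). \tag{3}$$

3. Suppose $\mu$ has full support and $Y_0$ is arbitrary. Let $\nu$ be a probability measure that is a weak limit point of the law of $Y_t$ as $t\to\infty$. Then $D_q^r(\nu\|\mu)$ obeys the bound (3) for $r=R$, and for all $0<r\le R$ if $\Pi=I$. This covers every invariant law of a perturbed SDE.

**Corollary 2.** Let $\nu$ be the law of $Y_t$ in part 1, or a limit point as in part 3.

(i) Assume (G) and $512B\le1$. If $h,\bar h\in L^2(\mu)$ are Borel and $|h(y)-h(x)|\le\bar h(x)$ whenever $|x-y|\le R$, then

$$|\nu h-\mu h|\le36\sqrt{B\operatorname{Var}_\mu h}+2\|\bar h\|_2 .$$

The Lévy–Prokhorov distance between $\nu$ and $\mu$ is at most $\max(R,18\sqrt B)$. If also $\operatorname{Var}_\mu\phi\le C_P\|\nabla\phi\|_2^2$ for all smooth $\phi$, then

$$W_2(\nu,\mu)\le R+51\sqrt{C_PB}.$$

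(ii) Assume (H) and Talagrand's inequality **(T)**: $W_2(\cdot,\mu)^2\le C_TD_1(\cdot\|\mu)$. Then $W_2(\nu,\mu)\le R+18\sqrt{C_TB}$ for every $\varepsilon$.

**Theorem 3.** Assume (G), $512B\le1$ and $Y_0\sim\mu$. For every Lipschitz $h\in L^4(\mu)$,

$$\sup_{T\ge0}\big\|\mathbb E[h(Y_T)\mid\mathcal F_0]-P_Th(Y_0)\big\|_{L^2(\mathbb P)}\le R\operatorname{Lip}(h)+30\sqrt B\,\|h-\mu h\|_4 .$$

Under (H) and (T), the left side is at most $C\varepsilon$ for every $\varepsilon$, where $C$ depends only on $h$ and the baseline.

When $Y$ solves an SDE, the Feynman–Kac formula identifies the norm on the left with the $L^2(\mu)$ distance between the solutions of the two backward equations with terminal value $h$. So the factor $\sqrt{T-t}$ in [1, Theorem 3.11] can be removed, and $L^1(\mu)$ can be replaced by $L^2(\mu)$.

**Theorem 4 (sharpness).**

(i) *The logarithm is needed.* Let $d=2$, $F(x)=-x/2$, $\sigma=I$. There is $c>0$ such that, for all $\varepsilon\le\frac12$ and $0<r\le c\varepsilon$, some $\varepsilon$-perturbation with $Y_0\sim\mu$ has $D_1^r(Y_1\|\mu)\ge c\varepsilon^2\log(\varepsilon/r)$.

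(ii) *The order $q\varepsilon^2$ is optimal.* Let $d=1$, $F(x)=-x/2$, $\sigma=1$, $u\equiv\varepsilon$, $v=0$. The perturbed invariant law has $D_q^\varepsilon(\nu\|\mu)\ge q\varepsilon^2/2$ for $q>1$.

(iii) *Smallness of $q\varepsilon$ is needed under (G).* Let $d=1$, $V(x)=\sqrt{1+x^2}$, $F=-V'/2$, $\sigma=1$, $u\equiv\varepsilon$, $v=0$. Then (A) and (G) hold. If $1/q<2\varepsilon<1$, the perturbed invariant law has $D_q^r(\nu\|\mu)=\infty$ for every $r$. If $2\varepsilon>1$, then $Y_t\to\infty$ almost surely.

The last statement covers unbounded perturbations. It uses the linear coupling of [1] and is close to the folklore bound in [2], so we include it only for completeness.

**Proposition 5.** Assume (H) and (T). Let $Y$ satisfy (2) with arbitrary progressively measurable $u,v$. There are $C,c>0$, depending only on $a,\kappa,\lambda,\tau,C_T$, such that

$$W_2(Y_t,\mu)^2\le Ce^{-ct}W_2(Y_0,\mu)^2+C\int_0^te^{-c(t-s)}\,\mathbb E\big(|u_s|^2+|v_s|^2\big)\,ds .$$

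### Two classes of baselines

**The setting of [1].** Here (A) holds with $\Pi=I$, $a=1$ and $\kappa=1+2\operatorname{Lip}(F)+2L^2$, and $\mu$ has full support by ellipticity. The log-Sobolev inequality assumed there reads $\operatorname{Ent}_\mu(\phi^2)\le\frac{C_*}2\|\sigma^\top\nabla\phi\|_2^2$.

Gross's argument [12] then gives (H) with $\tau=\frac14C_*\log3$. For diffusions it uses only invariance and the chain rule, and the regularity it needs is recorded in [1, Appendix A.3]. Since $\sigma$ is bounded, (T) follows from the Otto–Villani theorem [13].

The observables of [1] satisfy $|h(x)-h(y)|\le L_h(1+M_h(|x|+|y|))|x-y|$. Hence

$$|\nu h-\mu h|\le L_h\big(1+M_h(2\|x\|_2+W_2(\nu,\mu))\big)W_2(\nu,\mu).$$

Corollary 2(ii) therefore gives the $O(\varepsilon)$ conclusion of [1, Theorem 3.5] at each fixed time, with no tail assumption on $h$.

If only the Poincaré inequality $\operatorname{Var}_\mu\phi\le\frac C2\|\sigma^\top\nabla\phi\|_2^2$ holds, differentiating $\operatorname{Var}_\mu(P_t\phi)$ gives (G) with $\tau=C\log2$. Corollary 2(i) then gives the same conclusion for small $\varepsilon$.

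**Underdamped Langevin dynamics.** Let

$$dx=w\,dt,\qquad dw=-(\nabla V(x)+\Gamma w)\,dt+\sqrt{2\Gamma}\,dW .$$

Assume $V\in C^2$, $\|\nabla^2V\|_{\rm op}\le\Lambda$, and that $e^{-V}$ has Poincaré constant $C_P$. Use the coordinates $(x,x+w)$, and let $\Pi$ project onto the second block. With $M=\Lambda+|1-\Gamma|$, the left side of (A) at a difference $z=(z_1,z_2)$ is at most

$$-2|z_1|^2+2(1+M)|z_1||z_2|+2M|z_2|^2\le(M+2)^2|z_2|^2-|z|^2 .$$

So (A) holds. Lehec [14, Theorem 3], following Cao, Lu and Wang, proves

$$\operatorname{Var}_\mu(P_t^*\phi)\le2\exp\Big(-\frac{c\,\Gamma t}{1+(\Gamma^2+\Lambda)C_P}\Big)\operatorname{Var}_\mu\phi$$

with a universal $c>0$. This gives (G) by duality. Theorem 1(a), Corollary 2(i) and Theorem 3 thus apply to small adapted perturbations of the drift and of the velocity noise, with constants depending only on $\Gamma,\Lambda,C_P$.

## 3. The shadow process

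We look for $S$ of the form

$$dS_t=\big(F(S_t)+\sigma(S_t)b_t\big)dt+\sigma(S_t)\,dW_t . \tag{4}$$

Put $Z=Y-S$ and $\Delta=\sigma(Y)-\sigma(S)+v$. An inequality between stochastic differentials means that the right side minus the left is nondecreasing. By Itô's formula, (A), and $2\langle Z,u\rangle\le\frac a2|Z|^2+\frac2a|u|^2$,

$$d|Z|^2\le\Big(\kappa|\Pi Z|^2-\frac a2|Z|^2+\frac2a|u|^2+2|v|^2-2\langle Z,\sigma(S)b\rangle\Big)dt+2Z^\top\Delta\,dW . \tag{5}$$

Suppose $b$ is continuous and adapted. For $s\le t$ let

$$\mathcal E=\exp\Big(-\int_s^tb\cdot dW-\frac12\int_s^t|b|^2\Big).$$

Then for every Borel $g\ge0$,

$$\mathbb E[\mathcal E\,g(S_t)\mid\mathcal F_s]\le P_{t-s}g(S_s). \tag{6}$$

To see this, let $U_n$ be the time at which $\int_s^\cdot|b|^2$ reaches $n$, and apply Girsanov's theorem to $b1_{[s,U_n]}$. Under the new measure, $S$ agrees on $[s,U_n\wedge t]$ with a solution of (1). This proves (6) with the factor $1_{\{U_n>t\}}$ inserted on the left. Now let $n\to\infty$.

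The matrix $\sigma^+=\sigma^\top(\sigma\sigma^\top+I-\Pi)^{-1}$ is locally Lipschitz, has operator norm at most $1/\lambda$, and satisfies $\sigma\sigma^+=\Pi$.

Fix $T\ge0$ and $0<r\le R$, **with $r=R$ unless $\Pi=I$**. Define

$$r_t^2=\min\{R^2,\ r^2+k\varepsilon^2(T-t)_+\},\qquad \omega_t=\frac{k\varepsilon^2}{r_t^2},\qquad T_0=\Big(T-\frac{R^2-r^2}{k\varepsilon^2}\Big)_+ .$$

We have $r_t=R$ and $4\omega_t=a$ for $t<T_0$, and for all $t$ if $r=R$. In all cases,

$$4\omega_t\ge a,\qquad 0\le-\frac{2\dot r_t}{r_t}\le\omega_t\ \text{ a.e.},\qquad \int_{T_0}^T4\omega_t\,dt\le8\log\frac Rr . \tag{7}$$

Set

$$\rho_t=1-\frac{|Z_t|^2}{r_t^2},\qquad \Psi_t=-\log\rho_t,\qquad \ell_t=L+\frac\varepsilon{r_t},\qquad \gamma_t=\kappa+2\ell_t^2+2\omega_t,$$

and choose the feedback

$$b_t=\frac{\gamma_t}{\rho_t}\,\sigma^+(S_t)\,\Pi Z_t . \tag{8}$$

**Lemma 6.** Let $S_0$ be $\mathcal F_0$-measurable with $|Y_0-S_0|\le r_0/2$. Then (4) with (8) has a unique global solution, and almost surely $|Z_t|<r_t$ for all $t$. There are processes $Q\ge0$ and $\zeta$ such that

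$$d\Psi\le\Big(4\omega-\frac a4e^{\Psi}-Q\Big)dt+\zeta\cdot dW,\qquad |\zeta|^2\le2Q,\qquad |b|^2\le\beta Q . \tag{9}$$

For $t\le T_0$, and for all $t$ if $r=R$,

$$\mathbb E[e^{\Psi_t}\mid\mathcal F_0]\le4 . \tag{10}$$

*Proof.* The coefficients are adapted and locally Lipschitz in $S$ where $\rho>0$, and there $|S|\le|Y|+R$. So a unique solution exists up to each time $U_n=\inf\{t:\rho_t\le1/n\}$, $n\ge2$. Before these times put

$$\xi=\frac{|\Pi Z|}{r_t\rho},\qquad Q=\gamma\xi^2,\qquad \zeta=\frac{2\Delta^\top Z}{r_t^2\rho}.$$

Since $\Pi\Delta=\Delta$ and $|\Delta|\le\ell r_t$, we have $|\zeta|^2\le4\ell^2\xi^2\le2Q$. Also $|b|^2\le\lambda^{-2}\gamma r_t^2Q\le\beta Q$.

By (5) and Itô's formula, $\Psi$ has martingale part $\zeta\cdot dW$ and drift at most

$$\Big[\frac a2-\frac a{2\rho}+\frac\omega\rho-\frac{2\dot r_t}{r_t}\,\frac{1-\rho}\rho\Big]+(\kappa+2\ell^2-2\gamma)\xi^2 .$$

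If $r=R$, the bracket equals $\frac a2-\frac a{4\rho}$. If $\Pi=I$, then $(1-\rho)/\rho=\rho\xi^2\le\xi^2$, so by (7) the bracket is at most $\frac a2-\frac a{2\rho}+\omega+2\omega\xi^2$. In both cases the choice of $\gamma$ gives (9).

Stopping (9) at $U_n$ gives

$$\mathbb P(U_n\le t)\log n\le\log\frac43+\int_0^t4\omega .$$

Hence $U_n\to\infty$ almost surely.

While $4\omega=a$, (9) shows that the drift of $e^\Psi$ is at most $e^\Psi(a-\frac a4e^\Psi)\le a(4-e^\Psi)$. So $e^{at}(e^{\Psi_t}-4)$ is a local supermartingale. It is bounded below on bounded intervals and starts below zero. This proves (10). ∎

The feedback (8) is unbounded, but the term $-Q$ in (9) pays for it exponentially.

**Lemma 7.** Let $p>1$, $p'=p/(p-1)$, $8p^2\beta\le1$ and $\theta=2p\beta$. For $s\le t$ and Borel $\phi\ge0$,

$$\mathbb E\big[e^{\theta\Psi_t}\phi(S_t)\mid\mathcal F_s\big]\le\exp\Big(\theta\Psi_s+\theta\int_s^t4\omega\Big)\big(P_{t-s}\phi^{p'}(S_s)\big)^{1/p'} .$$

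*Proof.* By Hölder's inequality and (6), the left side is at most

$$\mathbb E\big[\mathcal E^{1-p}e^{p\theta\Psi_t}\mid\mathcal F_s\big]^{1/p}\,\big(P_{t-s}\phi^{p'}(S_s)\big)^{1/p'} .$$

Let $\alpha=(p-1)b+p\theta\zeta$. Since $p\theta=2p^2\beta\le\frac14$,

$$\frac{p-1}2|b|^2+\frac12|\alpha|^2\le p^2|b|^2+p^2\theta^2|\zeta|^2\le(p^2\beta+2p^2\theta^2)Q\le p\theta Q .$$

Together with (9), this gives

$$\mathcal E^{1-p}\exp\Big(p\theta\Big(\Psi_t-\Psi_s-\int_s^t4\omega\Big)\Big)\le\exp\Big(\int_s^t\alpha\cdot dW-\frac12\int_s^t|\alpha|^2\Big).$$

The right side has conditional expectation at most one. ∎

## 4. Proof of Theorem 1

Iterating Lemma 7 loses a constant factor at each step. The next lemma extracts a compensating factor, which a spectral gap makes smaller than one unless the density is constant.

**Lemma 8.** Let $P$ be a Markov kernel preserving $\mu$. Let $j\ge2$, $p=2j$, and $0\le m\in L^j(\mu)$. Suppose a nonzero finite measure $\nu$ satisfies

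$$\nu\phi\le K\int m\,(P\phi^{p'})^{1/p'}d\mu\qquad\text{for all Borel }\phi\ge0 .$$

Then $\nu$ has a density $\tilde m\in L^j(\mu)$, and with $g=\tilde m^{j/2}$,

$$\|\tilde m\|_j\le K\|m\|_j\Big(\frac{\|Pg\|_2}{\|g\|_2}\Big)^{1/j}\le K\|m\|_j .$$

*Proof.* Let $j'=j/(j-1)$. Since $p'<j'$, the inequalities of Hölder and Jensen give $\nu\phi\le K\|m\|_j\|\phi\|_{j'}$. So $\tilde m$ exists and lies in $L^j(\mu)$.

Take $\phi=\tilde m^{j-1}$. Then $\nu\phi=\|g\|_2^2$ and

$$\phi^{p'}=(g^2)^{\frac{2j-3}{2j-1}}\,g^{\frac2{2j-1}} .$$

Hölder's inequality for the kernel $P$ gives

$$(P\phi^{p'})^{1/p'}\le(Pg^2)^{\frac{2j-3}{2j}}(Pg)^{\frac1j}.$$

Now use Hölder's inequality for $\mu$ with exponents $j,\ \frac{2j}{2j-3},\ 2j$, and the invariance of $\mu$:

$$\|g\|_2^2\le K\|m\|_j\,\|g\|_2^{2-3/j}\,\|Pg\|_2^{1/j}.$$

Since $\|\tilde m\|_j=\|g\|_2^{2/j}$, this is the first inequality. The second holds because $P$ contracts $L^2(\mu)$. ∎

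Let $S$ be as in Lemma 6, and suppose that $S_0$ has a bounded density with respect to $\mu$. We claim that

$$D_q(S_T\|\mu)\le320\,q\big(B+\beta\log(R/r)\big) \tag{11}$$

for every $T$ if $S_0=Y_0\sim\mu$, and for the limsup as $T\to\infty$ in general. This gives part 2. It also gives part 1, because for $r=R$ the process $S$ does not depend on $T$.

### Case (a)

First let $r=R$. Let $J$ be the power of two with $q\le J<2q$, so that $32J^2B\le1$. For $j=2,4,\dots,J$ set

$$\theta_j=4j\beta,\qquad \delta_j=a\tau\theta_j .$$

Lemma 7 applies with $p=2j$ and $\theta=\theta_j$. Moreover

$$8j\delta_j\le1,\qquad \sum_jj\theta_j\le\tfrac{16}3\beta J^2\le\tfrac16 .$$

Consider the measure $\phi\mapsto\mathbb E[e^{\theta_j\Psi_t}\phi(S_t)]$. At $t=0$ it has a bounded density. By Lemmas 7 and 8, it has a density $m_{j,t}\in L^j(\mu)$ for every $t$. Put

$$n_j(t)=\log\|m_{j,t}\|_j,\qquad n_1\equiv0 .$$

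The same lemmas give $n_j(t)\le n_j(0)+a\theta_jt$. Since $\Psi\ge0$, the law of $S_t$ has a density $f_t\le m_{j,t}$. Hence $0\le\log\|f_t\|_j\le n_j(t)$ for $j=1,2,4,\dots,J$.

*Step 1: using the gap.* Let $t\ge\tau$, $g=m_{j,t}^{j/2}$, and

$$x=j\big(n_j(t)-\log\|m_{j,t}\|_{j/2}\big)\ge0 .$$

Then $(\mu g)^2=e^{-x}\|g\|_2^2$, so (G) gives

$$\|P_\tau g\|_2^2\le\big(\tfrac14+\tfrac34e^{-x}\big)\|g\|_2^2 .$$

The function $\log(\frac14+\frac34e^{-x})$ is convex and decreasing, vanishes at $0$, and is below $-\frac12$ at $1$. It is therefore at most $-\frac12\min(x,1)$. Lemmas 7 and 8 yield

$$n_j(t)\le n_j(t-\tau)+\delta_j-\frac{\min(x,1)}{4j}. \tag{12}$$

*Step 2: halving the exponent.* Write $\theta=\theta_j$ and $w(y)=f_t(y)\,\mathbb E[e^{\Psi_t}\mid S_t=y]$. By (10), $\|w\|_1\le4$. By Jensen's inequality, $m_{j,t}\le w^\theta f_t^{1-\theta}$.

With $s=(j-2)\theta$ we have $\frac2j=\theta+\frac sj+(1-\theta-s)\frac2j$. Hölder's inequality therefore gives

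$$\|m_{j,t}\|_{j/2}\le\|w\|_1^\theta\,\|f_t\|_j^s\,\|f_t\|_{j/2}^{1-\theta-s}.$$

Taking logarithms,

$$\log\|m_{j,t}\|_{j/2}\le2\theta_j+j\theta_jn_j(t)+n_{j/2}(t). \tag{13}$$

*Step 3: the recursion.* If $x\ge8j\delta_j$, then (12) gives $n_j(t)\le n_j(t-\tau)-\delta_j$. Otherwise $n_j(t)\le8\delta_j+\log\|m_{j,t}\|_{j/2}$, and we use (13). Since $8\delta_j+2\theta_j\le32jB$, for all $t\ge\tau$ we obtain

$$n_j(t)\le\max\Big\{n_j(t-\tau)-\delta_j,\ \frac{n_{j/2}(t)+32jB}{1-j\theta_j}\Big\}. \tag{14}$$

If $S_0=Y_0\sim\mu$, let $\bar n_j=\sup_tn_j(t)$, and note that $n_j\le\delta_j\le32jB$ on $[0,\tau]$. In general let $\bar n_j=\limsup_{t\to\infty}n_j(t)$, and note that $n_j$ is locally bounded and $\delta_j>0$. In either case, iterating (14) in time gives

$$\bar n_j\le\frac{\bar n_{j/2}+32jB}{1-j\theta_j}.$$

Since $\bar n_1=0$, $\prod_j(1-j\theta_j)\ge\frac56$ and $\sum_jj\le2J$, we conclude that $\bar n_J\le77JB$.

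*Step 4: shrinking the radius.* For general $r$, the process $S$ agrees up to time $T_0$ with the constant-radius process. Apply Lemmas 7 and 8 once more, from $T_0$ to $T$, and use (7). The density $f_T$ of $S_T$ satisfies

$$\log\|f_T\|_J\le n_J(T_0)+32J\beta\log(R/r).$$

Finally, $D_q\le D_J\le2\log\|f_T\|_J$, $J<2q$, and $T_0\to\infty$ with $T$. This proves (11).

### Case (b)

Consider any solution of (4) with continuous adapted $b$ and $I_{s,t}:=\mathbb E\int_s^t|b|^2<\infty$. Write $H_t=D_1(S_t\|\mu)$. For bounded $\phi$, (6) and Jensen's inequality give

$$\mathbb E\phi(S_t)\le\mathbb E\log P_{t-s}e^\phi(S_s)+\tfrac12I_{s,t}. \tag{15}$$

Recall that $D_1(\nu\|\mu)=\sup_\phi(\nu\phi-\log\mu e^\phi)$, where $\phi$ ranges over bounded functions. So (15) gives $H_t\le H_s+\frac12I_{s,t}$.

When $t=s+\tau$, apply (15) to $\phi/2$ and use (H):

$$\mathbb E\phi(S_t)\le\tfrac12\mathbb E\log\big(P_\tau e^{\phi/2}(S_s)\big)^4+I_{s,t}\le\tfrac12H_s+\log\mu e^\phi+I_{s,t}.$$

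Thus $H_{s+\tau}\le\frac12H_s+I_{s,s+\tau}$. With $t_i=(T-i\tau)_+$, iteration gives

$$H_T\le2^{-\lfloor T/\tau\rfloor}H_0+\sum_{i\ge0}2^{-i}I_{t_{i+1},t_i}. \tag{16}$$

For the process of Lemma 6, localizing (9) gives $I_{s,t}\le\beta(\mathbb E\Psi_s+\int_s^t4\omega)$. By (10), $\mathbb E\Psi_s\le2$ for $s\le T_0$. Splitting the integrals in (16) at $T_0$ and using (7), the sum is at most

$$2\beta(2+a\tau)+\beta\big(2+8\log(R/r)\big)\le8\big(B+\beta\log(R/r)\big).$$

This proves (11).

### Part 3

For a large integer $M$, condition on the $\mathcal F_0$-event $\{|Y_0|\le M\}$. Enlarge $\mathcal F_0$ by an independent uniform variable, and draw $S_0$ from $\mu$ conditioned on the ball of radius $R/2$ about $Y_0$. By full support and compactness, these balls have $\mu$-measure bounded below. So $S_0$ has a bounded density, and the limsup form of (11) applies.

Choose $T_M\ge M$, from a sequence along which the law of $Y_T$ tends to $\nu$, such that (11) holds at $T_M$ up to an error $1/M$. Conditioning changes the law of $Y_{T_M}$ by at most $\mathbb P(|Y_0|>M)$ in total variation. The conditioned laws therefore also tend to $\nu$.

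Since $|Y_{T_M}-S_{T_M}|\le r$, the joint laws are tight. Any limit couples $\nu$ to some $\nu'$ at distance at most $r$. By lower semicontinuity, $D_q(\nu'\|\mu)$ obeys (11). ∎

## 5. Consequences

**Proof of Corollary 2.** (i) The proof of Theorem 1, with $q=2$, gives a coupling $(Y,S)$ with $Y\sim\nu$, $|Y-S|\le R$, $S\sim f\mu$ and $\log\|f\|_2^2\le640B\le\frac54$. Since $e^x-1\le2x$ on $[0,\frac54]$,

$$\|f-1\|_2^2\le1280B,\qquad \|f\|_2\le2 . \tag{17}$$

The first bound follows by applying Cauchy–Schwarz to

$$|\nu h-\mu h|\le\mu(f\bar h)+|\mu((f-1)(h-\mu h))| .$$

For a closed set $E$ with closed $R$-neighbourhood $E^R$, we have $\nu(E)\le\mu(E^R)+\frac12\|f-1\|_2$. This gives the Lévy–Prokhorov bound.

The $W_2$ bound follows from Liu's inequality [15]: under a Poincaré inequality with constant $C_P$, one has $W_2(f\mu,\mu)^2\le2C_P\|f-1\|_2^2$. No smoothness of $\mu$ is needed, since convolution with $N(0,sI)$ raises $C_P$ by at most $s$ and does not increase the $\chi^2$ divergence.

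(ii) Combine Theorem 1(b) with (T). ∎

**Proof of Theorem 3.** Take $r=R$ and $S_0=Y_0$. Replacing $h(Y_T)$ by $h(S_T)$ costs at most $R\operatorname{Lip}(h)$.

Let $0\le t-s\le\tau$. Apply Lemma 7 with $p=2$ to a countable dense family of nonnegative continuous functions with compact support. It follows that the conditional law of $S_t$ given $\mathcal F_s$ has a density with respect to $P_{t-s}(S_s,\cdot)$, whose variance is at most

$$\Xi_s=e^{8\beta(\Psi_s+a\tau)}-1 .$$

By (10), $\mathbb E[\Xi_s\mid\mathcal F_0]\le e^{16B}-1\le17B$. For $g\in L^4(\mu)$, two applications of Cauchy–Schwarz give

$$\big|\mathbb E[g(S_t)-P_{t-s}g(S_s)\mid\mathcal F_0]\big|^2\le17B\;\mathbb E[P_{t-s}g^2(S_s)\mid\mathcal F_0].$$

By (17), the right side has expectation at most $34B\|g\|_4^2$.

Use this on $[t_{i+1},t_i]$, where $t_i=(T-i\tau)_+$, with $g_i=P_{i\tau}(h-\mu h)$. The differences telescope to $h(S_T)-P_Th(S_0)$. The operator $P_{i\tau}-\mu$ has norm at most $2^{-i}$ on $L^2$ and at most $2$ on $L^\infty$. By Riesz–Thorin,

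$$\|g_i\|_4\le2^{(1-i)/2}\|h-\mu h\|_4 .$$

Since $\sqrt{34}\sum_{i\ge0}2^{(1-i)/2}<30$, the first claim follows.

Under (H) and (T), the first claim covers all $\varepsilon$ below a fixed threshold. Above it, bound the norm by $\operatorname{Lip}(h)W_2(Y_T,\mu)+2\|h-\mu h\|_2$ and use Corollary 2(ii). ∎

**Proof of Proposition 5.** Assume the right side is finite. Enlarging $\mathcal F_0$ as above, couple $S_0\sim\mu$ optimally with $Y_0$. Take $b=\frac\kappa2\sigma^+(S)\Pi Z$ in (4). Inequality (5) uses neither boundedness of $u,v$ nor $\Pi v=v$. After localization, it shows that $S$ does not explode and that

$$\mathbb E|Z_t|^2\le e^{-at/2}W_2(Y_0,\mu)^2+k\int_0^te^{-a(t-s)/2}\,\mathbb E(|u_s|^2+|v_s|^2)\,ds .$$

By (16),

$$H_t\le\frac{\kappa^2}{2\lambda^2}\int_0^t2^{-(t-s)/\tau}\,\mathbb E|Z_s|^2\,ds .$$

Finally, $W_2(Y_t,\mu)^2\le2\mathbb E|Z_t|^2+2C_TH_t$. The claim follows with $c=\frac12\min(a,\tau^{-1}\log2)$. ∎

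## 6. Proof of Theorem 4

**(i)** We build a perturbation that leaves a bias of order $\varepsilon$ at each of $J$ spatial scales. Here $\mu=N(0,I_2)$.

Let $e_1,e_2,e_3$ be unit vectors with sum zero, and let $\phi_0(x)=\sum_i\cos(e_i\cdot x)$. The matrices $e_ie_i^\top$ are linearly independent, and the cosines of three angles with sum zero cannot all vanish. By periodicity and compactness, $c_0\le|\nabla^2\phi_0|\le3$ for some $c_0>0$.

Let $\phi(x)=\sum_{j=1}^J\phi_0(N^jx)$, where $N\ge2$. With $y=1-e^{-s}$, Mehler's formula gives

$$P_s\phi(x)=\sum_{j=1}^Je^{-N^{2j}y/2}\,\phi_0(N^je^{-s/2}x).$$

For $y\in I_j=[N^{-2j},2N^{-2j}]$ with $1\le j\le J$, isolating the $j$-th term gives

$$|\nabla^2P_s\phi|\ge e^{-s}N^{2j}\Big(\frac{c_0}e-3\sum_{i\ge1}\big(N^{-2i}+N^{2i}e^{-N^{2i}/2}\big)\Big)\ge c_1e^{-s}N^{2j}.$$

Here $N$ is fixed and large, and $c_1>0$ is absolute. The intervals $I_j$ are disjoint and correspond to times $s<1$.

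Let $Y_0\sim\mu$ and $dY=-\frac12Y\,dt+\eta(t,Y)\,dW$, where

$$\eta(1-s,x)=\Big(I+\varepsilon\frac{\nabla^2P_s\phi(x)}{|\nabla^2P_s\phi(x)|}\Big)^{1/2}\quad\text{if }y\in\bigcup_jI_j,$$

and $\eta=I$ at all other times. This coefficient is Lipschitz in $x$, and $|\eta-I|\le\varepsilon$. Apply Itô's formula to $P_{1-t}\phi(Y_t)$. Since $dy=e^{-s}ds$,

$$\mathbb E\phi(Y_1)-\mu\phi=\frac\varepsilon2\int_{\{y\in\bigcup I_j\}}\mathbb E|\nabla^2P_s\phi(Y_{1-s})|\,ds\ge\frac{c_1}2\varepsilon J . \tag{18}$$

On the other hand,

$$\int_0^\infty\sup_x|\nabla P_s\phi(x)|^2\,ds\le9\sum_{i,j=1}^J\frac{2N^{i+j}}{N^{2i}+N^{2j}}\le54J .$$

So the martingale $P_{T-t}\phi(X_t)$ has quadratic variation at most $54J$. Letting $T\to\infty$ gives $\log\mu e^{\theta(\phi-\mu\phi)}\le27J\theta^2$ for all real $\theta$. By the variational formula for entropy, every $\nu'$ satisfies

$$D_1(\nu'\|\mu)\ge\frac{(\nu'\phi-\mu\phi)^2}{108J}. \tag{19}$$

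Take $J=\lfloor\log_N(c_1\varepsilon/(24r))\rfloor$. When $r/\varepsilon$ is small enough, $J\ge1$ and $J$ is comparable to $\log(\varepsilon/r)$. Since $\operatorname{Lip}(\phi)\le6N^J$, (18) shows that every $\nu'$ with $W_\infty(Y_1,\nu')\le r$ has $\nu'\phi-\mu\phi\ge c_1\varepsilon J/4$. Now (19) proves (i).

**(ii)** Here $\mu=N(0,1)$ and $\nu=N(2\varepsilon,1)$. Suppose $W_\infty(\nu,f\mu)\le\varepsilon$. For $s>0$, Hölder's inequality gives

$$e^{s\varepsilon+s^2/2}\le\int e^{sx}f\,d\mu\le\|f\|_q\,e^{qs^2/(2(q-1))}.$$

Taking $s=(q-1)\varepsilon$ gives $\log\|f\|_q\ge(q-1)\varepsilon^2/2$, which is the claim.

**(iii)** The drift is Lipschitz, and $\mu\propto e^{-V}$ is log-concave and so satisfies a Poincaré inequality. Hence (A) and (G) hold.

For $2\varepsilon<1$, the perturbed invariant law is $\nu\propto e^{2\varepsilon x-V}$. If $D_q^r(\nu\|\mu)<\infty$, Hölder's inequality gives

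$$\nu[x,\infty)\le C\,\mu[x-r,\infty)^{1-1/q}.$$

As $x\to\infty$, the two sides are of order $e^{-(1-2\varepsilon)x}$ and $e^{-(1-1/q)x}$. This forces $2\varepsilon\le1/q$.

For $2\varepsilon>1$, the drift of $Y$ is at least $\varepsilon-\frac12>0$, so $Y_t\to\infty$ almost surely. ∎

## References

1. J. Birrell, *Sensitivity of SDE solutions to perturbations of the diffusion and drift*, arXiv:2606.06231.
2. M. Fathi, D. Mikulincer, *Stability estimates for invariant measures of diffusion processes, with applications to stability of moment measures and Stein kernels*, arXiv:2010.14178.
3. X. Huang, E. Kopfer, P. Monmarché, P. Ren, *Uniform hypercontractivity and log-Sobolev inequality and applications for non-equilibrium kinetic system*, arXiv:2507.02518.
4. V. I. Bogachev, A. I. Kirillov, S. V. Shaposhnikov, *Distances between stationary distributions of diffusions and solvability of nonlinear Fokker–Planck–Kolmogorov equations*, Teor. Veroyatnost. i Primenen. 62 (2017).
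5. V. I. Bogachev, M. Röckner, S. V. Shaposhnikov, *The Poisson equation and estimates for distances between stationary distributions of diffusions*, J. Math. Sci. 232 (2018).
6. S. Hua, T. Wang, L. Xie, *Long-time behavior of McKean–Vlasov stochastic systems with singular coefficients*, arXiv:2609.27267.
7. P. Ren, F.-Y. Wang, *Bi-coupling method and applications*, arXiv:2302.13500.
8. A. Ilchmann, E. P. Ryan, C. J. Sangwin, *Tracking with prescribed transient behaviour*, ESAIM Control Optim. Calc. Var. 7 (2002).
9. M. Arnaudon, A. Thalmaier, F.-Y. Wang, *Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below*, Bull. Sci. Math. 130 (2006).
10. V. Feldman, I. Mironov, K. Talwar, A. Thakurta, *Privacy amplification by iteration*, FOCS 2018.
11. S. Vempala, A. Wibisono, *Rapid convergence of the unadjusted Langevin algorithm: isoperimetry suffices*, NeurIPS 2019.
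12. L. Gross, *Logarithmic Sobolev inequalities*, Amer. J. Math. 97 (1975).
13. F. Otto, C. Villani, *Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality*, J. Funct. Anal. 173 (2000). For general densities, see S. Bobkov, I. Gentil, M. Ledoux, J. Math. Pures Appl. 80 (2001).
14. J. Lehec, *Convergence in total variation for the kinetic Langevin algorithm*, arXiv:2407.09301.
15. Y. Liu, *The Poincaré inequality and quadratic transportation-variance inequalities*, Electron. J. Probab. 25 (2020).
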